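\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\cL}{c_{\mathrm L}}
\newcommand{\cM}{c_{\mathrm M}}
\newcommand{\hth}{\hat\theta}
\newcommand{\cv}{\chi_{\mathbf 1}}
\newcommand{\cS}{\chi_{S}}
\newcommand{\Zs}{Z_{\mathrm{st}}}
\newcommand{\Zm}{Z_{\mathrm{min}}}
\newcommand{\ZP}{Z_{\mathrm P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Universal sectors of sparse two-dimensional Carrollian CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sufficient conditions, with explicit error bounds, for vacuum dominance in two-dimensional Carrollian CFTs. We first show that for $\cM\neq0$ a convergent sum of characters with a lowest-energy vacuum is never modular invariant, and that contact terms at the threshold energy remove this obstruction. For modular invariant partition functions with sparse light data we then prove a Carrollian Hartman--Keller--Stoica theorem: at large $\cM$, the BMS--Cardy free energy holds in the whole range $0<\beta\Omega<2\pi$, and the constant $2\pi$ is optimal. The same bound gives a universal sector at every rational angular potential and proves that the specific heats are negative in the extended range. The Schwarzian sector is not universal. It is absent in one sparse example, while in the sum over modular images of the vacuum it exists precisely for the scalings with $\cM|\beta|\gg(\beta\Omega)^4$.
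\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Carrollian CFTs and universal sectors}

Two-dimensional Carrollian conformal field theories (CCFT$_2$) are the candidate duals of gravity in three-dimensional asymptotically flat spacetimes. Their symmetry algebra is $\mathfrak{bms}_3$, with generators $L_n,M_n$ and central charges $\cL,\cM$ \cite{BC}. A main piece of evidence for the duality is the BMS--Cardy formula, which matches the entropy of flat space cosmologies \cite{BDFS,Barnich}. It is obtained by performing a Carroll modular transformation and keeping only the vacuum.

Aggarwal, Bagchi, Detournay, Grumiller, Riegler and Sim\'on \cite{source} asked where this last step is allowed. They required each non-vacuum primary to be suppressed in the $S$-dual channel. This necessary condition selects six limits of the inverse temperature $\beta$ and the angular velocity $\Omega$, called the Cardy, hard, cold, Schwarzian, Boltzmann and hot sectors. The Schwarzian one is the analogue of the near-extremal sector of a CFT$_2$ \cite{GMT}. They also derived negative specific heat from vacuum dominance. A condition on individual primaries does not control their sum, so it remained open in which of these sectors the vacuum actually dominates.

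\subsection*{Sparseness}

For a unitary CFT$_2$, such control is provided by the theorem of Hartman, Keller and Stoica (HKS) \cite{HKS}. If the central charge is large and the density of light states is at most of order $e^{2\pi\Delta}$, the Cardy free energy holds for all $\beta<2\pi$. The absence of a Carrollian counterpart was pointed out in \cite{source}. The HKS proof compares two positive, convergent traces related by an $S$-transformation. It does not carry over, because in the Cardy sector the Carrollian $S$-transformation reverses the sign of $\beta$.

\subsection*{Overture}

We prove the Carrollian counterpart by using holomorphy in place of positivity.

The starting point has to be modified first, since a convergent sum of characters with $\cM\neq0$ cannot be modular invariant. We therefore work with the moments of $M_0-\cM/24$. The $k$th moment is a modular form of weight $2k$, so it is fixed by its coefficients with $\Delta\lesssim\cL/24+k/6$. These light coefficients can be chosen freely, and we impose sparseness only on them.

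Our main result is the bound \eqref{eq:master} on the ratio of the partition function to the vacuum character. It holds in every modular channel and for complex chemical potentials. Table~\ref{tab:1} lists its consequences, together with our results for the Schwarzian sector.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|}\hline
\textbf{Sector} & \textbf{Regime} & \textbf{Vacuum dominance}\\\hline
Cardy, hard & $\hth\to0$, $\beta\Omega^2\to0^-$ & all admissible $Z$\\
Boltzmann, hot & $(\re\sigma)^2\ll\im\sigma\ll|\re\sigma|$ & all admissible $Z$\\\hline
\textbf{finite temperature} & $\cM\to\infty$, $\beta<0$, $\hth<2\pi$ & all sparse $Z$; $2\pi$ is optimal\\
\textbf{rational} & $\cM\to\infty$, $\beta<0$, $\re\sigma=-\frac dc$, $c^2\hth\le6$ & all sparse $Z$\\
cold & $\beta\to-\infty$, $\hth<2\pi$ & all sparse $Z$\\\hline
cold & $\beta\to-\infty$, $\hth>2\pi$ & model dependent\\
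Schwarzian & $\hth\propto|\beta|^{1-\delta}$, $\frac12<\delta<1$ & never for $\Zm$; for $\ZP$ iff $\delta>\frac34$\\\hline
\end{tabular}
\caption{Sectors of vacuum dominance for gapped spectra, with $\hth=2\pi\im\sigma$. Bold sectors are new. Admissibility and sparseness are defined in Section~\ref{sec:3.2}, and the examples $\Zm,\ZP$ in Section~\ref{sec:5}.}
\label{tab:1}
\end{table}

\subsection*{Outline of the rest of the paper}

Section~\ref{sec:2} fixes conventions and proves the obstruction. Section~\ref{sec:3} reconstructs partition functions from their light moments. Section~\ref{sec:4} derives the main bound and the universal sectors. Section~\ref{sec:5} treats the Schwarzian sector. Section~\ref{sec:6} compares with earlier work, and Section~\ref{sec:7} concludes. Appendix~\ref{app} contains the estimates for the sum over modular images.

\section{Carroll modular invariance and the Carrollian trace}\label{sec:2}

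In this Section, we recall the characters and modular transformations (Subsection~\ref{sec:2.1}) and show that they are incompatible with a convergent trace (Subsection~\ref{sec:2.2}).

\subsection{Characters and modular transformations}\label{sec:2.1}

We follow the conventions of \cite{source}, using $\beta=-2\pi i\rho$ in place of their second modular parameter $\rho$. We abbreviate
\begin{equation}
m=\frac{\cM}{24}>0\qquad \nu=\frac{\cL}{24}\qquad q=e^{2\pi i\sigma}\qquad y=\im\sigma>0\,.
\end{equation}
The partition function is formally $Z(\sigma,\beta)=\operatorname{Tr}q^{L_0-\nu}e^{-\beta(M_0-m)}$. The eigenvalues of $L_0$ and $M_0$ are $\Delta$ and $\xi$. We call $\xi=m$ the threshold; in gravity it corresponds to zero mass. The highest-weight characters are \cite{BSZ}
\begin{equation}\label{eq:char}
\cv(\sigma,\beta)=e^{m\beta}\chi(\sigma)\qquad
\chi(\sigma)=\frac{q^{\frac1{12}-\nu}(1-q)^2}{\eta(\sigma)^2}\qquad
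\chi_{\xi,\Delta}(\sigma,\beta)=e^{(m-\xi)\beta}\,\frac{q^{\frac1{12}-\nu+\Delta}}{\eta(\sigma)^2}\,.
\end{equation}
Note that $\chi=q^{-\nu}\prod_{n\ge2}(1-q^n)^{-2}$ has no zeros in the upper half-plane $\mathcal H$. Carroll modular invariance is the statement
\begin{equation}\label{eq:mod}
Z(\sigma,\beta)=Z(\gamma\sigma,\beta_\gamma)\qquad \gamma\sigma=\frac{a\sigma+b}{c\sigma+d}\qquad\beta_\gamma=\frac{\beta}{(c\sigma+d)^2}
\end{equation}
for $\gamma\in\mathrm{PSL}(2,\mathbb Z)$. Sums over $\gamma$ are always taken modulo $\gamma\sigma\sim\gamma\sigma+1$, so they run over the identity and the coprime pairs $(c,d)$ with $c\geq1$.

The vacuum character in the $S$-dual channel is $\cS(\sigma,\beta)=\cv(-1/\sigma,\beta/\sigma^2)$. For real $\beta<0$ and $\hth=\beta\Omega>0$ one has $\sigma=i\hth/(2\pi)$, and the dual parameters are
\begin{equation}\label{eq:dual}
\sigma'=\frac{2\pi i}{\hth}\qquad\qquad\beta'=\frac{4\pi^2|\beta|}{\hth^2}=\frac{4\pi^2}{|\beta\Omega^2|}>0\,.
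\end{equation}

\subsection{No modular invariant trace}\label{sec:2.2}

Consider $Z=\cv+\sum_iD_i\,\chi_{\xi_i,\Delta_i}$ with all $\xi_i>0$. The value of $\cL$ is arbitrary, the multiplicities $D_i$ may have either sign, and the sum may be an integral. Fix $\sigma\in\mathcal H$ with $\re\sigma\neq0$. Suppose that the sum converges absolutely at $\sigma$ and at $-1/\sigma$ when $\re\beta$ is large enough. Our claim is that
\begin{equation}\label{eq:nogo}
\boxed{\;Z(\sigma,\beta)=Z(-1/\sigma,\beta/\sigma^2)\ \text{ cannot hold on the common domain of convergence.}\;}
\end{equation}

To show this, let $\varphi=\frac12\operatorname{Arg}\sigma^2$. Since $\sigma^2$ is not a negative number, $|\varphi|<\pi/2$. On the ray $\beta=|\beta|e^{i\varphi}$ the argument of $\beta/\sigma^2$ is $-\varphi$. Thus both $\re\beta$ and $\re(\beta/\sigma^2)$ tend to $+\infty$ along the ray, and dominated convergence gives
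\begin{equation}
e^{-m\beta}Z(\sigma,\beta)\to\chi(\sigma)\qquad\qquad e^{-m\beta/\sigma^2}Z(-1/\sigma,\beta/\sigma^2)\to\chi(-1/\sigma)\,.
\end{equation}
If the two partition functions were equal, $\exp[m\beta(1-\sigma^{-2})]$ would have a finite non-zero limit along the ray. This requires $m(1-\sigma^{-2})=0$, which is false.

Imposing $S$-invariance only for imaginary $\sigma$ does not help. There the two half-planes of convergence are disjoint, so the relation merely defines $Z$ at negative $\beta$. If $Z$ is also holomorphic on the connected domain $\{\re\beta>0\}\cup\{\re(\beta/\sigma^2)>0\}$, the identity theorem extends the relation off the axis, and \eqref{eq:nogo} applies. The free models \cite{Hao} are unaffected, since they have $\cM=0$.

\section{Carrollian partition functions from light moments}\label{sec:3}

In this Section, we keep modular invariance exact and relax the trace interpretation. Subsection~\ref{sec:3.1} identifies the free data, Subsection~\ref{sec:3.2} states our assumptions on them, and Subsection~\ref{sec:3.3} reconstructs $Z$.

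From now on $\nu$ and all $\Delta$ are non-negative integers. Integrality is required by invariance under $\sigma\to\sigma+1$. The Einstein gravity value $\cL=0$ is included.

\subsection{Moments as modular forms}\label{sec:3.1}

We regard $Z$, at first formally, as a power series
\begin{equation}\label{eq:moments}
Z(\sigma,\beta)=\sum_{k\ge0}\frac{(-\beta)^k}{k!}\,Z_k(\sigma)\qquad\qquad Z_k(\sigma)=\sum_{\Delta\ge0}\mu_k(\Delta)\,q^{\Delta-\nu}
\end{equation}
with $Z_k$ holomorphic on $\mathcal H$. The real number $\mu_k(\Delta)$ is the $k$th moment of $M_0-m$ at level $\Delta$. By \eqref{eq:mod}, $Z_k$ is a modular form of weight $2k$ with a pole of order at most $\nu$ at the cusp. Write
\begin{equation}\label{eq:ell}
2k=12\ell_k+w\qquad w\in\{0,4,6,8,10,14\}\qquad\text{so that}\qquad k-1\le6(\ell_k+1)\le k+6\,.
\end{equation}
In particular, $-1\le\ell_k\le k/6$.

We use the following result of Duke and Jenkins \cite{DJ}. For each integer $n\le\ell_k$ there is a unique modular form $f_{k,n}=q^n+\mathcal O(q^{\ell_k+1})$ of weight $2k$ that is holomorphic on $\mathcal H$. These forms are a basis for the forms of weight $2k$ with poles only at the cusp. For large $\im\tau$, their generating function is
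\begin{equation}\label{eq:kernel}
\sum_{n\le\ell_k}f_{k,n}(\sigma)\,e^{-2\pi in\tau}=K_k(\sigma,\tau):=\bigg(\frac{\eta(\sigma)}{\eta(\tau)}\bigg)^{24(\ell_k+1)}\frac{E_w(\sigma)\,E_{14-w}(\tau)}{\eta(\sigma)^{24}\,\big(j(\tau)-j(\sigma)\big)}\,.
\end{equation}
Here $E_w$ are the normalized Eisenstein series, $E_0=1$, and $j=E_4^3/\eta^{24}$.

We call the moment $\mu_k(\Delta)$ \emph{light} if $\Delta-\nu\le\ell_k$. Thus the light moments can be prescribed arbitrarily, and modular invariance determines all the others.

\subsection{Admissibility and sparseness}\label{sec:3.2}

Take a list of states $(\xi_i,\Delta_i)$, descendants included, which contains the vacuum module. Its trace is $\Zs=\sum_iq^{\Delta_i-\nu}e^{-\beta(\xi_i-m)}$. We write the light moments as
\begin{equation}\label{eq:light}
\mu_k(\Delta)=\sum_{i:\,\Delta_i=\Delta}(\xi_i-m)^k+r_k(\Delta)
\end{equation}
where the rest $r_k(\Delta)$ may have either sign. We call $Z$ \emph{admissible} if there are constants $h>0$, $N\geq1$ and $0\le m_r<m\le\Lambda$ such that, for all $i$ and $k$,
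\begin{equation}\label{eq:sparse}
\boxed{\;0\le\xi_i\le m+\Lambda\qquad\sum_ie^{-2\pi h\Delta_i}\le N\qquad\sum_{\Delta\le\nu+\ell_k}|r_k(\Delta)|\,e^{-2\pi h\Delta}\le N\,m_r^k\,.\;}
\end{equation}
We call $Z$ \emph{sparse} if one can take $h=1$ and $\Lambda=m$. The listed states then have $\xi\le\cM/12$ and a density bounded by $Ne^{2\pi\Delta}$, in close analogy with \cite{HKS}. We call $Z$ \emph{gapped} if all listed states outside the vacuum module have $\xi_i\ge g>0$. No assumption is made on the moments that are not light.

The choice $r_k=0$ defines the \emph{minimal completion} of a list of states. At level $\Delta$, all moments with $k>6(\Delta-\nu)+1$ are light. For the minimal completion, the coefficient of $q^{\Delta-\nu}$ in $Z$ is therefore
\begin{equation}\label{eq:contact}
\sum_{i:\,\Delta_i=\Delta}e^{-\beta(\xi_i-m)}+\big(\text{polynomial in }\beta\big)\,.
\end{equation}
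A polynomial is the Laplace transform of finitely many derivatives of $\delta(\xi-m)$. Hence every list obeying \eqref{eq:sparse} can be made modular invariant by adding only contact terms at threshold. We show next that the resulting series converges.

\subsection{Expansion in modular images}\label{sec:3.3}

Define
\begin{equation}\label{eq:lambda}
\lambda(\sigma)=\bigg(\frac{|\eta(\sigma)|}{\eta(ih)}\bigg)^4\,.
\end{equation}
We claim that every admissible $Z$ is holomorphic on $\mathcal H\times\mathbb C$. Moreover, if no image of $\sigma$ has imaginary part exactly $h$, then for all complex $\beta$
\begin{equation}\label{eq:farey}
\boxed{\;Z(\sigma,\beta)=\sum_{\gamma:\ \im\gamma\sigma>h}\big(\Zs+Y\big)(\gamma\sigma,\beta_\gamma)+R(\sigma,\beta)\;}
\end{equation}
where the sum is finite and
\begin{align}
|Y(\sigma,\beta)|&\le N\,e^{2\pi\nu y}\,e^{m_r|\beta|}\qquad\text{for }y\ge h\label{eq:Y}\\
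|R(\sigma,\beta)|&\le C(\sigma,h)\,N\,e^{2\pi\nu h}\,\big(1+\Lambda|\beta|\big)\,e^{\lambda(\sigma)\Lambda|\beta|}\,.\label{eq:R}
\end{align}
The function $Y$ vanishes if all $r_k$ do. The constant $C(\sigma,h)$ is independent of $\beta$, the central charges and the spectrum. It is bounded on each half-plane $y\ge y_1>\max(h,1/h)$.

\paragraph{Integral representation.} Introduce the seeds
\begin{equation}
s_k(\tau)=\sum_i(\xi_i-m)^k\,e^{2\pi i\tau(\Delta_i-\nu)}+\sum_{\Delta\le\nu+\ell_k}r_k(\Delta)\,e^{2\pi i\tau(\Delta-\nu)}\,.
\end{equation}
By \eqref{eq:sparse}, they are holomorphic for $\im\tau>h$ and continuous for $\im\tau\ge h$. On the line $\im\tau=h$ they obey $|s_k|\le2N\Lambda^ke^{2\pi\nu h}$. We define $Y$ by $\sum_k(-\beta)^ks_k/k!=\Zs+Y$. Then \eqref{eq:Y} follows from the last inequality in \eqref{eq:sparse}.

The functions $s_k$ and $Z_k$ have the same light coefficients. So \eqref{eq:kernel} gives, for large $T$,
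\begin{equation}
Z_k(\sigma)=\sum_{n=-\nu}^{\ell_k}\mu_k(\nu+n)\,f_{k,n}(\sigma)=\int_{iT}^{iT+1}\!\mathrm d\tau\,s_k(\tau)\,K_k(\sigma,\tau)\,.
\end{equation}

\paragraph{Contour shift.} We lower the contour to height $h$. The vertical sides cancel by periodicity. The poles of $K_k$ lie at $\tau=\gamma\sigma$, and they are simple unless $\sigma$ is an elliptic point. The identities $E_wE_{14-w}=E_{14}$ and $j'=-2\pi iE_{14}/\eta^{24}$ show that the residue at $\tau=\sigma$ is $-1/(2\pi i)$. Since $K_k$ has weight $2k$ in $\sigma$, the residue at $\tau=\gamma\sigma$ is $-(c\sigma+d)^{-2k}/(2\pi i)$. Therefore
\begin{equation}\label{eq:shift}
Z_k(\sigma)=\sum_{\gamma:\ \im\gamma\sigma>h}\frac{s_k(\gamma\sigma)}{(c\sigma+d)^{2k}}+\int_{ih}^{ih+1}\!\mathrm d\tau\,s_k(\tau)\,K_k(\sigma,\tau)\,.
\end{equation}
This extends to elliptic points by continuity. Multiplying by $(-\beta)^k/k!$ and summing over $k$ gives \eqref{eq:farey}, with $R$ the sum of the integrals.

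\paragraph{Remainder.} The product formula for $\eta$ implies $|\eta(\tau)|\ge\eta(ih)$ on the contour. As $\ell_k+1\ge0$, we obtain
\begin{equation}
|K_k(\sigma,\tau)|\le B\,\lambda(\sigma)^{6(\ell_k+1)}\qquad\qquad B=\max_{w}\ \max_{\im\tau=h}\ \frac{|E_w(\sigma)E_{14-w}(\tau)|}{|\eta(\sigma)^{24}j(\tau)-E_4(\sigma)^3|}\,.
\end{equation}
The number $B$ is finite because no image of $\sigma$ lies on the contour. By \eqref{eq:ell}, for $z\geq0$,
\begin{equation}
\sum_{k\ge0}\frac{z^k}{k!}\,\lambda^{6(\ell_k+1)}\le\max(1,\lambda)^7\Big(1+\sum_{k\ge1}\frac{z^k\lambda^{k-1}}{k!}\Big)\le\max(1,\lambda)^7\,(1+z)\,e^{\lambda z}\,.
\end{equation}
Setting $z=\Lambda|\beta|$ proves \eqref{eq:R} with $C=2B\max(1,\lambda)^7$.

If $y\ge y_1>\max(h,1/h)$, every image with $c\geq1$ has height at most $1/y<h$. On this half-plane $C$ is thus continuous and periodic. It has a finite limit as $y\to\infty$, where the denominator in $B$ tends to $1$, so it is bounded.

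Finally, \eqref{eq:sparse} stays true if $h$ is increased, and only finitely many images of $\sigma$ lie above any positive height. We can therefore avoid the poles in a neighborhood of any $\sigma$. The estimates above then show that \eqref{eq:moments} converges locally uniformly on $\mathcal H\times\mathbb C$.

\section{Carrollian vacuum dominance in all channels}\label{sec:4}

In this Section, we turn \eqref{eq:farey} into a criterion for vacuum dominance and apply it sector by sector.

For $y\ge y_1>\max(h,1/h)$ only the identity contributes to \eqref{eq:farey}. Hence
\begin{equation}\label{eq:ZZs}
|Z-\Zs|\le N\,e^{2\pi\nu y}\,\Big[e^{m_r|\beta|}+C\,e^{-2\pi\nu(y-h)}\,\big(1+\Lambda|\beta|\big)\,e^{\lambda\Lambda|\beta|}\Big]\,.
\end{equation}
If $Z$ is gapped and $\re\beta\ge0$, then also $|\Zs-\cv|\le Ne^{2\pi\nu y}e^{(m-g)\re\beta}$. Furthermore, $|\chi(\sigma)|\,e^{-2\pi\nu y}\ge\prod_{n\geq2}(1+e^{-2\pi ny_1})^{-2}$. We divide by $\cv$ and apply the result at $(\gamma\sigma,\beta_\gamma)$, which gives our main result. \emph{For every gapped admissible $Z$ and every $\gamma$ with $\im\gamma\sigma\ge y_1$ and $\re\beta_\gamma\ge0$,}
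\begin{equation}\label{eq:master}
\boxed{\begin{aligned}
\bigg|\frac{Z(\sigma,\beta)}{\cv(\gamma\sigma,\beta_\gamma)}-1\bigg|\le C\,N\,\Big[&e^{-g\re\beta_\gamma}+e^{m_r|\beta_\gamma|-m\re\beta_\gamma}\\
&+\big(1+\Lambda|\beta_\gamma|\big)\,e^{\lambda(\gamma\sigma)\Lambda|\beta_\gamma|-m\re\beta_\gamma}\Big]\;
\end{aligned}}
\end{equation}
\emph{where $C$ depends only on $h$ and $y_1$.} The first term corresponds to the condition on individual primaries in \cite{source}. The last term bounds the total effect of the moments that are not light.

\subsection{Cardy and hard sector}

Take $\gamma=S$ with $\hth\to0^+$ and $\beta\Omega^2\to0^-$. By \eqref{eq:dual}, $\beta'\to+\infty$ and $\lambda(\sigma')\to0$. All three terms in \eqref{eq:master} then vanish exponentially in $\beta'$, whatever the values of $h$ and $\Lambda$. So $Z/\cS\to1$ for every gapped admissible $Z$.

The Cardy sector of \cite{source} also has a corner at large $|\Omega|$ where $\beta'$ stays bounded. Suppose that the vacuum is the only state with $\Delta=0$ and that $r_k(0)=0$. The first two terms in \eqref{eq:master} then gain a factor $e^{-2\pi(\im\sigma'-h)}$. By \eqref{eq:ZZs}, the third carries a factor $e^{-2\pi\nu(\im\sigma'-h)}$. For $\cL>0$, the vacuum thus dominates in this corner too.

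\subsection{Finite temperature and cold sector}\label{sec:4.2}

We need the monotonicity of $\eta$ on the imaginary axis, which follows from
\begin{equation}\label{eq:E2}
\partial_y\ln\eta(iy)=-\frac\pi{12}\,E_2(iy)\qquad\qquad E_2(i/y)=-y^2E_2(iy)+\frac{6y}{\pi}\,.
\end{equation}
The function $E_2(iy)=1-24\sum_{n\geq1}n/(e^{2\pi ny}-1)$ increases with $y$. The second identity gives $E_2(i)=3/\pi>0$ and $E_2(i/2)=12/\pi-4E_2(2i)<0$. Hence $\eta(iy)$ has a unique maximum, at some $y_*\in(\frac12,1)$, and decreases for $y>y_*$.

Let $Z$ be sparse, with or without a gap, and let $\beta<0$ and $0<\hth<2\pi$. Then $\sigma'=iy'$ with $y'=2\pi/\hth>1$, so $\lambda=\lambda(\sigma')<1$. All terms of $\Zs(\sigma',\beta')$ are positive. Keeping only the vacuum state gives a lower bound, and \eqref{eq:sparse} gives an upper bound. With \eqref{eq:ZZs} we find
\begin{equation}
1-\varepsilon\le Z\,e^{-2\pi\nu y'-m\beta'}\le N+\varepsilon\qquad
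\varepsilon=N\Big[e^{-(m-m_r)\beta'}+C(1+m\beta')\,e^{-(1-\lambda)m\beta'}\Big]\,.
\end{equation}
Now consider any family of sparse partition functions with $\cM\to\infty$, $\ln N=o(\cM)$, and $m_r/m$ bounded away from $1$. At fixed $\beta$ and $\hth$ we have $\varepsilon\to0$. This establishes the Carrollian HKS theorem,
\begin{equation}\label{eq:HKS}
\boxed{\;\ln Z=\frac{\pi^2}{6}\bigg(\frac{\cL}{\beta\Omega}+\frac{\cM}{|\beta\Omega^2|}\bigg)+\mathcal O(1+\ln N)\qquad\text{for all }\beta<0,\quad0<\beta\Omega<2\pi\,.\;}
\end{equation}
The error is uniform in $\cL$, which may grow with $\cM$. If there is a gap with $g/m$ bounded away from $0$, then \eqref{eq:master} improves \eqref{eq:HKS} to $Z=\cS\,(1+\text{exponentially small})$. The same holds for a single gapped sparse $Z$ as $\beta\to-\infty$ at fixed $\hth<2\pi$, which is the cold sector.

The constant $2\pi$ is optimal. Take the minimal completion of $\Zs=\cv+\chi_{2m,1}$, which is sparse and gapped. For $\hth>2\pi$ we can apply \eqref{eq:ZZs} directly at $\sigma=i\hth/(2\pi)$, where $\lambda<1$. At $\beta<0$ the second character dominates, and $\ln Z=m|\beta|+\mathcal O(1)$ as $m|\beta|\to\infty$. This exceeds $\ln\cS=(2\pi/\hth)^2m|\beta|+\mathcal O(1)$ for every $\hth>2\pi$.

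\subsection{Rational sectors}

The region $\im\gamma\sigma>1$ is the Ford disc tangent to the real axis at $-d/c$. Each such disc contains a universal sector. For $\beta<0$ and
\begin{equation}
\sigma=-\frac dc+\frac{i\hth}{2\pi}\qquad\text{one has}\qquad\gamma\sigma=\frac ac+\frac{2\pi i}{c^2\hth}\qquad\beta_\gamma=\frac{4\pi^2|\beta|}{c^2\hth^2}>0\,.
\end{equation}
For $h=1$ and $y\geq1$, the product formula gives
\begin{equation}
\lambda(\sigma)\le e^{-\pi(y-1)/3}\prod_{n\ge1}\bigg(\frac{1+e^{-2\pi n}}{1-e^{-2\pi n}}\bigg)^4<1.02\,e^{-\pi(y-1)/3}\,.
\end{equation}
This is less than $1$ for $y\ge\pi/3$. For the gapped families of Subsection~\ref{sec:4.2} and $c^2\hth\le6$, the bound \eqref{eq:master} therefore gives $Z/\cv(\gamma\sigma,\beta_\gamma)\to1$. In particular,
\begin{equation}\label{eq:rational}
\boxed{\;\ln|Z|=\frac{\pi^2}{6c^2}\bigg(\frac{\cL}{\hth}+\frac{\cM|\beta|}{\hth^2}\bigg)+\mathcal O(1)\,.\;}
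\end{equation}
This is the BMS--Cardy free energy with both central charges divided by $c^2$. In the limit $\hth\to0$ at fixed $\beta$, it holds for every gapped admissible $Z$.

\subsection{Boltzmann and hot sector}

In these sectors $\beta>0$, and $\sigma$ approaches a small real value $\sigma_1$ with $\beta/\sigma_1^2\to\infty$. Write $\sigma=\sigma_1+i\epsilon$ and take the regulator in the window
\begin{equation}\label{eq:window}
\sigma_1^2\ll\epsilon\ll|\sigma_1|\,.
\end{equation}
The first inequality gives $\im(-1/\sigma)\to\infty$, and hence $\lambda(-1/\sigma)\to0$. The second gives $\arg(\beta/\sigma^2)\to0$. By \eqref{eq:master}, $Z/\cS\to1$ for every gapped admissible $Z$. For $\cL=0$ and $2\pi\sigma_1=\beta\hat\Omega$ this yields $\ln|Z|\approx\pi^2\cM/(6\beta\hat\Omega^2)$, the finite part found in \cite{source}.

The regulator cannot be removed uniformly. The same argument in the channel $\gamma$ shows that $Z$ is unbounded near $-d/c$ at any fixed $\beta>0$. Since the rationals are dense, $Z$ has no continuous extension to any real $\sigma$.

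\subsection{Negative specific heat}

Consider the gapped cases of Subsection~\ref{sec:4.2} at fixed $\cL$ and fixed $\hth<2\pi$, with $m|\beta|\to\infty$. The three exponents in \eqref{eq:master} stay negative, and proportional to $m|\beta|$, on a complex neighborhood $|\delta\hth|<\epsilon$, $|\delta\beta|<\epsilon|\beta|$ with fixed small $\epsilon$. By Cauchy's estimate, all derivatives of $\ln(Z/\cS)$ with respect to $\hth$ and $\ln|\beta|$ are exponentially small. We may therefore differentiate
\begin{equation}
W(\beta,\hth):=\ln Z\approx-\frac{4\pi^2m\beta}{\hth^2}+\ln\chi\big(2\pi i/\hth\big)\,.
\end{equation}
The energy above threshold is $E=-W_\beta\approx4\pi^2m/\hth^2$, and the angular momentum is $-W_{\hth}$. The specific heat at fixed angular velocity is $C_\Omega\approx2\beta E$. At fixed angular momentum it is $C_\Delta=\beta^2(W_{\beta\beta}-W_{\beta\hth}^2/W_{\hth\hth})$. Inserting $W_{\beta\beta}\approx0$, $W_{\beta\hth}\approx8\pi^2m/\hth^3$ and $W_{\hth\hth}=24\pi^2m|\beta|/\hth^4+\mathcal O(1)$ gives
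\begin{equation}\label{eq:heat}
\boxed{\;C_\Omega\approx3\,C_\Delta\approx-\frac{\pi^2\cM}{3|\beta\Omega^2|}<0\qquad\text{for every fixed }E/m>1\,.\;}
\end{equation}

\section{Schwarzian sector}\label{sec:5}

In this Section, we compare two sparse partition functions built on the same list of states. The first has no Schwarzian sector (Subsection~\ref{sec:5.1}). The second has one, and we find its exact range (Subsection~\ref{sec:5.2}).

Throughout, $\beta<0$ and $\sigma=it$ with $t=\hth/(2\pi)$. We set $x=m\beta'=m|\beta|/t^2$. The Schwarzian limit is $t\to\infty$ together with $x\to\infty$. In this limit $\cS$ becomes the Schwarzian partition function of \cite{source},
\begin{equation}\label{eq:schw}
\cS=e^x\,\chi(i/t)\approx\frac{(2\pi)^5}{\hth^3}\,\exp\bigg[\frac{\hth}{12}+\frac{\pi^2}{6}\bigg(\frac{\cL-2}{\hth}+\frac{\cM|\beta|}{\hth^2}\bigg)\bigg]\,.
\end{equation}

\subsection{Minimal completion of the vacuum}\label{sec:5.1}

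Let $\Zm$ be the minimal completion of $\Zs=\cv$. It has no primary other than the vacuum, so any condition on individual primaries holds trivially. It is admissible with $\Lambda=m$ and $Y=0$ for every $h>0$. We choose $h=y_*$, so that $\lambda(iy)<1$ for all $y\ne y_*$. By \eqref{eq:E2}, the number $\hth_*=2\pi/y_*$ solves $\hth_*\,(1-24e^{-\hth_*}-\dots)=12$, so $\hth_*\approx12.002$. We claim that, as $\beta\to-\infty$,
\begin{equation}\label{eq:min}
\boxed{\;\frac{\Zm}{\cS}\to\begin{cases}1&\text{for fixed }\hth<\hth_*\\0&\text{for fixed }\hth>\hth_*\text{, and in the Schwarzian limit.}\end{cases}\;}
\end{equation}

On the imaginary axis, an image with $cd\ne0$ has height $y/(c^2y^2+d^2)\le\frac12<y_*$. Only the identity and $S$ can therefore appear in \eqref{eq:farey}.

The range $\hth<2\pi$ was treated in Subsection~\ref{sec:4.2}. For $2\pi\le\hth<\hth_*$ we apply \eqref{eq:farey} at $(\sigma',\beta')$ and get $\Zm=\cS+\cv(it,\beta)+R$. The second term decays like $e^{-m|\beta|}$. The third is $\mathcal O\big((1+x)e^{\lambda(i/t)x}\big)$ with $\lambda(i/t)<1$. This proves the first case.

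For $\hth>\hth_*$ we apply \eqref{eq:farey} at $(it,\beta)$. The $S$-image now has height $1/t<y_*$ and drops out. Using $\lambda(it)=\lambda(i/t)/t^2$, we find
\begin{equation}
\frac{|\Zm|}{\cS}\le\frac{C}{\chi(i/t)}\,\Big[e^{2\pi\nu t-t^2x-x}+(1+t^2x)\,e^{-(1-\lambda(i/t))x}\Big]
\end{equation}
where $C$ stays bounded as $t\to\infty$. The right-hand side tends to zero as $x\to\infty$ at fixed $t$. It also does so if $t\to\infty$ as well, because then $\lambda(i/t)\to0$ and $\chi(i/t)\approx4\pi^2t^{-3}e^{\pi t/6}$.

\subsection{Sum over modular images}\label{sec:5.2}

Let $\Zs$ be the vacuum character plus any finite number of characters with $0<\xi<m$. Let $F$ be the polynomial in $j$ with $F(\sigma)=\Zs(\sigma,0)+\mathcal O(q)$. We define the Poincar\'e sum
\begin{equation}\label{eq:ZP}
\ZP(\sigma,\beta)=F(\sigma)+\sum_\gamma\big[\Zs(\gamma\sigma,\beta_\gamma)-\Zs(\gamma\sigma,0)\big]\,.
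\end{equation}
Appendix~\ref{app:1} shows that it converges absolutely and that it is sparse, with $m_r=\frac14e^{\pi/3}m<m$.

Following \cite{source}, we approach the Schwarzian limit along $\hth=\mathrm{const}\cdot|\beta|^{1-\delta}$ with $\frac12<\delta<1$. The leading mean and variance of the angular momentum computed from \eqref{eq:schw} are governed by
\begin{equation}
J_0=\frac{x}{\pi t}=\frac{\pi^2\cM|\beta|}{3\hth^3}\propto|\beta|^{3\delta-2}\qquad\qquad v=\frac{3x}{2\pi^2t^2}=\frac{\pi^2\cM|\beta|}{\hth^4}\propto|\beta|^{4\delta-3}\,.
\end{equation}
Appendix~\ref{app:2} proves that, whatever the additional primaries,
\begin{equation}\label{eq:theta}
\boxed{\;\frac{\ZP}{\cS}=\sum_{d\in\mathbb Z}e^{-2\pi^2vd^2+2\pi id\,(J_0-\frac1{12})}+\mathcal O(1/J_0)\,.\;}
\end{equation}
By Poisson summation, the sum equals $(2\pi v)^{-1/2}\sum_{n\in\mathbb Z}\exp[-(n+\frac1{12}-J_0)^2/(2v)]$. There are four cases.
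\begin{itemize}
\item For $\delta>\frac34$, both $v$ and $J_0$ diverge, and the ratio tends to $1$.
\item For $\delta=\frac34$, $v$ is constant and $J_0\to\infty$. The ratio approaches a non-constant periodic function of $J_0$.
\item For $\frac23<\delta<\frac34$, we have $v\to0$ and $J_0\to\infty$. The ratio diverges like $v^{-1/2}$ along the points with $J_0\in\mathbb Z+\frac1{12}$. It also diverges for $\delta=\frac23$ if the constant $J_0$ has such a value.
\item In all other cases with $\delta\le\frac23$, the ratio tends to $0$, as shown in Appendix~\ref{app:3}.
\end{itemize}
We conclude that
\begin{equation}\label{eq:range}
\boxed{\;\ZP/\cS\to1\quad\Longleftrightarrow\quad\delta>\tfrac34\quad\Longleftrightarrow\quad\cM|\beta|\gg(\beta\Omega)^4\,.\;}
\end{equation}

The physical reason is that $\cS$ treats the angular momentum as continuous. This is accurate only if its variance $v$ is large compared with the integer spacing. The scaling $\delta=\frac23$ was singled out in \cite{source} because it gives an entropy of the form $S_0-3\ln S_0$. It lies outside the range \eqref{eq:range}.

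\section{Connections and comparisons}\label{sec:6}

In this Section, we relate our results to the Carrollian literature and identify the origin of the methods.

\subsection{Carrollian partition functions}

The characters \eqref{eq:char}, the six sectors, the expression \eqref{eq:schw}, and the step from vacuum dominance to negative specific heat are taken from \cite{BSZ,source}. The leading term in \eqref{eq:HKS} is the known BMS--Cardy free energy \cite{BDFS,Barnich}, whose limiting regime is also discussed in \cite{JSW}. What we add is a proof that the vacuum dominates, the finite and optimal range in which it does so, the sectors \eqref{eq:rational}, and the restrictions \eqref{eq:min} and \eqref{eq:range}.

Difficulties with Carrollian traces were noted in \cite{stories}, where the free examples also appeared not to be modular invariant. The divergences at real $\sigma$ are analyzed in \cite{Oblak,soft}, and imaginary chemical potentials were proposed as a remedy in \cite{PV,source}. The obstruction \eqref{eq:nogo} is of a different kind, since it occurs inside $\mathcal H$, where every character is finite.

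For flat space cosmologies one has $\beta\Omega=2\pi/\hat r_+$ with $\hat r_+^2=8GM$. The end of the range in \eqref{eq:HKS} is thus $\hat r_+=1$. This is the value at which the Euclidean analysis of \cite{BDGS} places the transition to hot flat space.

\subsection{Relativistic CFTs and modular forms}

The form of \eqref{eq:sparse} is modelled on \cite{HKS}. Expanding a modular function of two variables into modular forms is familiar from the theory of Jacobi forms \cite{EZ}. The kernel \eqref{eq:kernel} and the idea of lowering its contour are due to Duke and Jenkins \cite{DJ}, who used them to locate zeros of modular forms. We apply them to all weights at once and resum. Minimal completions are analogous to Witten's extremal partition functions \cite{Witten}. The expansion \eqref{eq:farey} and the sum \eqref{eq:ZP} are Carrollian relatives of the Farey tail \cite{DMMV} and of the Maloney--Witten sum \cite{MW}.

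\section{Conclusions}\label{sec:7}

\subsection*{Reprise}

A convergent Carrollian trace with $\cM\neq0$ is not modular invariant \eqref{eq:nogo}, but contact terms at threshold \eqref{eq:contact} restore the invariance. Under the conditions \eqref{eq:sparse} on the light moments, the partition function has the expansion \eqref{eq:farey} and obeys the bound \eqref{eq:master}.

This bound proves vacuum dominance in the Cardy and hard sectors, and in the Boltzmann and hot sectors within the window \eqref{eq:window}. For sparse theories it extends the BMS--Cardy free energy to the optimal range $\beta\Omega<2\pi$ \eqref{eq:HKS}, adds infinitely many sectors \eqref{eq:rational}, and gives negative specific heat \eqref{eq:heat}. Beyond $\beta\Omega=2\pi$ the answer depends on the theory. In particular, a gap does not guarantee a Schwarzian sector \eqref{eq:min}, although the sum over modular images has one in the range \eqref{eq:range}.

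\subsection*{Loose ends}

Our results concern partition functions. We have not constructed operator algebras that realize them, and it would be useful to know how the threshold terms arise in a microscopic model. They sit at zero mass, which is also the location of the $O$-plane orbifolds discussed in \cite{source}.

Apart from \eqref{eq:nogo}, we assumed highest-weight characters, $\cL\in24\,\mathbb Z_{\ge0}$, and a bounded energy window for the listed states. Other values of $\cL$, such as the one-loop value $26$ discussed in \cite{source}, require a weaker notion of modular invariance. Finally, we have not derived a microcanonical version of \eqref{eq:HKS}.

\appendix
\section{Estimates for the Poincar\'e sum}\label{app}

In this Appendix, we prove the statements used in Subsection~\ref{sec:5.2}. Constants may depend on $\nu$ and on the finite list of primaries, but not on $\sigma$, $\beta$ or $k$.

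\subsection{Convergence and sparseness}\label{app:1}

By \eqref{eq:char}, $\Zs=\eta^{-2}\sum_\alpha n_\alpha(\sigma)\,e^{(m-\xi_\alpha)\beta}$, where $\alpha$ runs over the primaries. The numerators $n_\alpha$ are bounded whenever $\im\sigma$ is bounded above. For $c\ge1$ we have $\im\gamma\sigma\le1/y$, $|c\sigma+d|\geq cy$, and $|\eta(\gamma\sigma)|^2=|c\sigma+d|\,|\eta(\sigma)|^2$. With $|e^z-1|\le|z|e^{|z|}$, the summand in \eqref{eq:ZP} is locally uniformly $\mathcal O(|c\sigma+d|^{-3})$. The sum therefore converges absolutely, and $\ZP$ is holomorphic and modular invariant. Comparing the sum over $d$ with an integral gives
\begin{equation}\label{eq:cube}
\sum_{c\ge1}\sum_{d\in\mathbb Z}|c\sigma+d|^{-3}\le\frac{C}{y^2}\qquad\text{for }y\ge1\,.
\end{equation}

The choice of $F$ makes the light $r_0(\Delta)$ vanish. For $k\ge1$, the $r_k(\nu+n)$ are the Fourier coefficients of
\begin{equation}
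T_k(\sigma)=\sum_{\gamma:\,c\ge1}\ \sum_\alpha\frac{(\xi_\alpha-m)^k\,n_\alpha(\gamma\sigma)}{(c\sigma+d)^{2k}\,\eta(\gamma\sigma)^2}\,.
\end{equation}
By \eqref{eq:cube}, $|\eta^2T_k|\le Cm^ky^{-2k}$ for $y\geq1$. So $T_k$ grows at most like $e^{\pi y/6}$, and only $n\ge0$ occurs. Evaluating the Fourier integral at $y=2$ gives $|r_k(\nu+n)|\le C(m/4)^ke^{4\pi n}$. Hence
\begin{equation}
\sum_{0\le n\le k/6}|r_k(\nu+n)|\,e^{-2\pi(\nu+n)}\le C\,\big(\tfrac14e^{\pi/3}\,m\big)^k\,.
\end{equation}
Since $e^{\pi/3}<3$, this proves that $\ZP$ is sparse.

\subsection{Theta function}\label{app:2}

Split $\ZP=I+\eta^{-2}G$, where $I=F-\Zs(\sigma,0)+\Zs(\sigma,\beta)$ and $\eta^{-2}G$ collects the terms with $c\ge1$. By \eqref{eq:cube},
\begin{equation}\label{eq:G}
|G(\sigma,\beta)|\le C\,\frac{m|\beta|}{y^2}\,e^{m|\beta|/y^2}\qquad\text{for }y\ge1\,.
\end{equation}
The terms with $c\ge2$ or $\xi_\alpha>0$ obey the same bound with the exponent multiplied by a fixed $\kappa<1$, namely the largest of $\frac14$ and the numbers $1-\xi_\alpha/m$ with $\xi_\alpha>0$.

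At $\sigma=it$ we have $\eta^2\cS\approx4\pi^2t^{-3}e^x$. Also $I\to0$, because all $\xi_\alpha<m$ and $|\beta|\gg t^2$. Along our scalings $x$ is a positive power of $t$. Relative to $\cS$, the term $I$ and the terms with $c\ge2$ or $\xi_\alpha>0$ are thus smaller than any power of $1/t$. We call such terms negligible.

There remain the vacuum terms with $c=1$, for which $\gamma\sigma=-1/(\sigma+d)$. Put $u=d/t$, so that $\sigma+d=it(1-iu)$. We use
\begin{equation}
\eta(\gamma\sigma)^2=-i(\sigma+d)\,e^{i\pi d/6}\,\eta(\sigma)^2\qquad\qquad n_{\mathbf 1}(\gamma\sigma)=(2\pi i\,\gamma\sigma)^2\,\big(1+\mathcal O(1/t)\big)
\end{equation}
where the second relation is uniform in $d$. Divided by $\cS$, the $d$th term is
\begin{equation}
e^{-i\pi d/6}\,\omega_d\,\big(e^{z_d}-e^{-x}\big)\qquad z_d=\frac{x}{(1-iu)^2}-x\qquad\omega_d=\frac{1+\mathcal O(1/t)}{(1-iu)^3}\qquad\omega_0=1\,.
\end{equation}
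Moreover,
\begin{equation}
\re z_d=-x\,\frac{3u^2+u^4}{(1+u^2)^2}\le-\frac{xu^2}{1+u^2}\,.
\end{equation}
Since $\sum_d|\omega_d|=\mathcal O(t)$, the terms $e^{-x}$ and all terms with $|u|\ge1$ are negligible.

For $0<|u|<1$ we have $|\omega_d-1|\le C|u|$ and $|z_d-2ixu+3xu^2|\le Cx|u|^3$. The inequality $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$ then gives
\begin{equation}
\big|\omega_de^{z_d}-e^{2ixu-3xu^2}\big|\le C\big(|u|+x|u|^3\big)\,e^{-xu^2/2}\le\frac{C}{\sqrt x}\,e^{-xu^2/4}\,.
\end{equation}
The sum of the right-hand side over $d\ne0$ is bounded by the corresponding integral, which is $\mathcal O(t/x)=\mathcal O(1/J_0)$. Finally, $2xu=2\pi J_0d$ and $3xu^2=2\pi^2vd^2$, and the Gaussian terms with $|u|\geq1$ are negligible. This proves \eqref{eq:theta}.

\subsection{Bounded angular momentum}\label{app:3}

Let $\delta\le\frac23$, so that $J_0$ is constant or tends to zero. We have $G(\sigma+1,\beta)=e^{i\pi/6}G(\sigma,\beta)$, and $G\to0$ as $y\to\infty$. Hence $G=\sum_pG_p\,q^p$ with $p\in\frac1{12}+\mathbb Z_{\ge0}$. By \eqref{eq:G}, for every $y\ge1$,
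\begin{equation}
|G_p|\le C\,\frac{m|\beta|}{y^2}\,\exp\Big[\frac{m|\beta|}{y^2}+2\pi py\Big]\qquad\text{where}\qquad m|\beta|=\pi J_0t^3\,.
\end{equation}
For $p>J_0t^3$ we take $y=1$, which gives $|G_p|\,e^{-2\pi pt}\le Cp\,e^{-\pi pt}$ for $t\ge3$. For $p\le J_0t^3$ we take $y=t\,(J_0/p)^{1/3}$, which gives
\begin{equation}
|G_p|\,e^{-2\pi pt-x}\le C\,t\,J_0^{1/3}p^{2/3}\,\exp\Big[-\pi t\,\big(J_0^{1/3}-p^{1/3}\big)^2\big(J_0^{1/3}+2p^{1/3}\big)\Big]\,.
\end{equation}
Suppose that $J_0\to0$, or that $J_0$ is a constant outside $\frac1{12}+\mathbb Z$. Then the last exponent is at most $-\epsilon\,tp$ for some fixed $\epsilon\in(0,\pi)$ and all $p$. Summing over $p$ gives $G/(\eta^2\cS)=\mathcal O(t^4e^{-\epsilon t/12})$. As $I$ is negligible, $\ZP/\cS\to0$.

\end{document}
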